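\documentclass[11pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathscr{D}}

\title[Extrapolation through a change of density]{Quantitative extrapolation for multilinear weight classes through a single change of density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nieraeth's quantitative multilinear limited range extrapolation theorem, including infinite exponents and the quasi-Banach range. All exponents are changed at once, by multiplying the weights by powers of one integrable function. This function comes from a single application of the classical Rubio de Francia algorithm.

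Besides H\"older's inequality, the proof needs only shifted dyadic grids and Doob's inequality. It uses no duality, no off-diagonal extrapolation, and no Muckenhoupt-type bound for a maximal operator.

The sharp weighted bound for the multisublinear maximal operator, on which the original proof is built, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

By the extrapolation theorem of Rubio de Francia \cite{Ru84}, an inequality that holds in $L^q(w)$ for one exponent $q$ and every $w\in A_q$ also holds in $L^p(w)$ for every $1<p<\infty$ and $w\in A_p$. The sharp dependence on the weight constant was found by Dragi\v{c}evi\'c, Grafakos, Pereyra, and Petermichl \cite{DGPP05}, and Duoandikoetxea \cite{Du11} simplified the proof.

The first multilinear versions, due to Grafakos and Martell \cite{GM04} and to Cruz-Uribe and Martell \cite{CM18}, impose a separate condition on each weight. The classes of Lerner, Ombrosi, P\'erez, Torres, and Trujillo-Gonz\'alez \cite{LOPTT09} impose one joint condition instead. For these classes and their limited range versions, extrapolation was established by Li, Martell, and Ombrosi \cite{LMO20}, and with infinite exponents by Li, Martell, Martikainen, Ombrosi, and Vuorinen \cite{LMMOV21}. Both papers move one exponent at a time. In each move they decompose the joint condition and apply an off-diagonal extrapolation theorem with respect to a weighted measure.

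Nieraeth \cite{Ni19} proved the quantitative theorem, with infinite exponents, by another route. That proof starts from a pointwise factorization of the multisublinear maximal operator, which gives its sharp weighted bound and a multilinear Rubio de Francia algorithm. After a translation of the exponents, the algorithm handles special pairs of exponent vectors. The general case is reached in up to $m$ such steps, along a path chosen so that the powers of the weight constant multiply correctly. Rescaling and duality finish the argument.

More recently, Sauer \cite{Sa25} gave a short treatment of off-diagonal extrapolation, which takes Buckley's bound \cite{Bu93} as an input for its sharp form. The multilinear theorem there has separate conditions on the weights. Cao \cite{Ca26} extrapolates from the joint classes to Banach function spaces. There the boundedness of a multisublinear maximal operator is a hypothesis, and the estimate is expressed through its norm.

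In this paper we prove the theorem of \cite{Ni19} in one step, directly from the definition of the weight classes.

\subsection{One density for all weights}

To pass from the exponents $q_j$ to the exponents $p_j$, we take a positive integrable function $F$ and replace the weights $w_j$ by
\[
W_j:=w_jF^{\frac{1}{q_j}-\frac{1}{p_j}}.
\]
Then $\|f_jW_j\|_{L^{q_j}}$ and $\|f_jw_j\|_{L^{p_j}}$ are two Lebesgue norms of the same function $f_jw_jF^{-1/p_j}$ for the same finite measure $F\,\mathrm{d}x$. H\"older's inequality compares them in one direction. They can be compared in the other direction when this function is bounded, and we arrange that by taking $F$ large enough.

It remains to choose $F$ so that the $W_j$ satisfy the joint condition. That condition involves the averages of $m+1$ weights $v_1,\ldots,v_{m+1}$. We ask that, for every $j$, a fixed power of $F/v_j$ be an $A_1$ weight for the measure $v_j\,\mathrm{d}x$. The dyadic maximal operator of a measure is bounded independently of that measure, so such an $F$ exists for arbitrary locally integrable $v_j$. Two pointwise inequalities, \eqref{eq:lower} and \eqref{eq:upper} below, then give the joint condition with the required power of the weight constant.

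Several ingredients are borrowed. Iterating a sum of conjugated maximal operators is the device of Coifman, Jones, and Rubio de Francia \cite{CJR83} for factorizing $A_p$ weights. Obtaining sharp powers from maximal operators taken with respect to the weights themselves is the idea of Lerner's proof \cite{Le08} of Buckley's bound. Multiplying a weight by a power of a majorant, and the resulting norm comparisons, are standard in linear extrapolation, see \cite{Du11}. From \cite{Ni19} we take the symmetric notation, the weights $v_j$, and the use of the relation between them to raise all exponents to the largest one. What we have not found in earlier work is the choice of a single $F$ for all the weights and the estimate on a cube that it permits.

The paper has three further sections:
\begin{itemize}
\item Section~\ref{sec:prelim} states the theorem and the two standard dyadic facts that we use.
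\item Section~\ref{sec:proof} contains the whole proof.
\item Section~\ref{sec:app} deduces the weighted bound for the multisublinear maximal operator.
\end{itemize}

\section{Multilinear weight classes}\label{sec:prelim}

\subsection{Setting and main result}

Weights are measurable functions $\R^n\to(0,\infty)$, and cubes have sides parallel to the axes. For $0<p\leq\infty$ we put $\|f\|_{L^p(w^p)}:=\|fw\|_{L^p}$. Averages over a cube $Q$ are denoted by
\[
\langle f\rangle_{p,Q}:=\Big(\frac{1}{|Q|}\int_Q|f|^p\,\mathrm{d}x\Big)^{\frac1p}\quad(p<\infty),\qquad\langle f\rangle_{\infty,Q}:=\esssup_Q|f|.
\]
Our conventions are $1/0=\infty$, $1/\infty=0$, and $0\cdot\infty=0$. Increasing is meant in the wide sense.

Fix $m\geq1$, $\vec r\in(0,\infty)^m$, and $s\in(0,\infty]$. For $\vec p\in(0,\infty]^m$ let $\frac1p:=\sum_{j=1}^m\frac{1}{p_j}$, and define $q$ and $r$ from $\vec q$ and $\vec r$ in the same way. The notation $\vec p\geq(\vec r,s)$ means that $p_j\geq r_j$ for all $j$ and $p\leq s$. If all these inequalities are strict, we write $\vec p>(\vec r,s)$.

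\begin{definition}
For $\vec p\geq(\vec r,s)$, the class $A_{\vec p,(\vec r,s)}$ consists of the tuples of weights $\vec w=(w_1,\ldots,w_m)$ for which, with $w:=\prod_{j=1}^mw_j$,
\[
[\vec w]_{\vec p,(\vec r,s)}:=\sup_Q\,\langle w\rangle_{\frac{1}{\frac1p-\frac1s},Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{\frac{1}{\frac{1}{r_j}-\frac{1}{p_j}},Q}<\infty.
\]
\end{definition}

The result to be proved is \cite[Theorem 2.2]{Ni19}.

\begin{theorem}[Quantitative multilinear limited range extrapolation]\label{thm:extrap}
Let $\vec q\geq(\vec r,s)$ and let $\phi$ be an increasing function. Assume that the measurable functions $f_1,\ldots,f_m,h$ satisfy
\begin{equation}\label{eq:hyp}
\|h\|_{L^q(w^q)}\leq\phi\big([\vec w]_{\vec q,(\vec r,s)}\big)\prod_{j=1}^m\|f_j\|_{L^{q_j}(w_j^{q_j})}\qquad\text{for every }\vec w\in A_{\vec q,(\vec r,s)}.
\end{equation}
If $\vec p>(\vec r,s)$ and $\vec w\in A_{\vec p,(\vec r,s)}$, then
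\begin{equation}\label{eq:concl}
\|h\|_{L^p(w^p)}\leq(2m)^{\frac1r}\,\phi\big(C[\vec w]_{\vec p,(\vec r,s)}^{\gamma}\big)\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j^{p_j})},
\end{equation}
where $C\geq1$ depends only on $n,\vec p,\vec q,\vec r,s$, and
\[
\gamma:=\max\left(\frac{\frac{1}{r_1}-\frac{1}{q_1}}{\frac{1}{r_1}-\frac{1}{p_1}},\ldots,\frac{\frac{1}{r_m}-\frac{1}{q_m}}{\frac{1}{r_m}-\frac{1}{p_m}},\frac{\frac1q-\frac1s}{\frac1p-\frac1s}\right).
\]
\end{theorem}

\begin{remark}
The proof in \cite{Ni19} yields the bound $2^{m^2/r}\phi(Ct^\gamma)$, where $t=[\vec w]_{\vec p,(\vec r,s)}$. This follows from \eqref{eq:concl} because $2m\leq2^{m^2}$.

The bound printed in the arXiv version of \cite{Ni19} is $2^{m^2/r}\phi(Ct^{r\gamma})^{1/r}$. The two expressions coincide when $r=1$, and they agree up to a constant factor when $\phi(t)=ct^\alpha$. For $r\neq1$ the printed one contains a slip: in it, $\phi$ should be the rescaled function $t\mapsto\phi(t^{1/r})^r$. It cannot hold as printed. Indeed, take $f_j=\chi_{[0,1]^n}$, $h=c\chi_{[0,1]^n}$, and any increasing $\phi$ with $c\leq\phi\leq2c$. Then \eqref{eq:hyp} holds by H\"older's inequality, and the printed bound with $w_j=1$ would give $c\leq2^{m^2/r}(2c)^{1/r}$ for all $c>0$.
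\end{remark}

\subsection{Symmetric notation and dyadic cubes}

For $\pmb a\in[0,\infty)^{m+1}$ and weights $\pmb w=(w_1,\ldots,w_{m+1})$ with product $1$, let
\[
[\pmb w]_{\pmb a}:=\sup_Q\prod_{j=1}^{m+1}\langle w_j^{-1}\rangle_{\frac{1}{a_j},Q}.
\]
To the exponents in Theorem~\ref{thm:extrap} we attach the numbers
\begin{equation}\label{eq:ab}
a_j:=\frac{1}{r_j}-\frac{1}{p_j},\quad b_j:=\frac{1}{r_j}-\frac{1}{q_j}\quad(j\leq m),\qquad a_{m+1}:=\frac1p-\frac1s,\quad b_{m+1}:=\frac1q-\frac1s.
\end{equation}
Then $a_j>0$ and $b_j\geq0$, both $\pmb a$ and $\pmb b$ have sum $\frac1r-\frac1s$, and $\gamma=\max_jb_j/a_j$. If $\vec w$ is extended by $w_{m+1}:=w^{-1}$, then
\[
[\vec w]_{\vec p,(\vec r,s)}=[\pmb w]_{\pmb a},\qquad[\vec w]_{\vec q,(\vec r,s)}=[\pmb w]_{\pmb b}.
\]

Let $\D$ be the union of the usual $3^n$ shifted dyadic grids, a countable family of cubes. We use the following two facts, for which see \cite{LN19}.
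\begin{itemize}
\item[(D1)] Every cube $P$ is contained in some $Q\in\D$ with $|Q|\leq6^n|P|$.
\item[(D2)] For a locally integrable weight $v$, let
\[
M^vg:=\sup_{Q\in\D}\frac{\int_Q|g|v\,\mathrm{d}x}{\int_Qv\,\mathrm{d}x}\,\chi_Q.
\]
Then $\|M^vg\|_{L^\tau(v)}\leq3^n\frac{\tau}{\tau-1}\|g\|_{L^\tau(v)}$ for $1<\tau<\infty$.
\end{itemize}
The second fact is Doob's inequality for the measure $v\,\mathrm{d}x$, applied in each of the grids.

\section{Proof of the main result}\label{sec:proof}

The new weights are supplied by the following theorem. In this statement and its proof, $j$ and $k$ range over $\{1,\ldots,m+1\}$.

\begin{theorem}\label{thm:density}
Let $a_j>0$ and $b_j\geq0$ satisfy $\sum_ja_j=\sum_jb_j=:\sigma$, and put $\gamma:=\max_jb_j/a_j$. Let $\pmb w$ be weights with product $1$ and $[\pmb w]_{\pmb a}<\infty$. For every non-zero $0\leq G\in L^1$ there is a weight $F\geq G$ with $\|F\|_{L^1}\leq2\|G\|_{L^1}$ such that the weights $W_j:=w_jF^{a_j-b_j}$, whose product is $1$, satisfy
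\[
[\pmb W]_{\pmb b}\leq C[\pmb w]_{\pmb a}^\gamma,
\]
where $C\geq1$ depends only on $n$, $\pmb a$, and $\pmb b$.
\end{theorem}

The function $F$ is constructed in the next lemma, which needs no Muckenhoupt condition.

\begin{lemma}[Rubio de Francia algorithm]\label{lem:rdf}
Let $v_1,\ldots,v_{m+1}$ be locally integrable weights, let $0<\eta\leq\frac12$, and put $K:=4(m+1)3^n/\eta$. For every non-zero $0\leq G\in L^1$ there is a weight $F\geq G$ with $\|F\|_{L^1}\leq2\|G\|_{L^1}$ such that
\begin{equation}\label{eq:a1}
\langle v_j^\eta F^{1-\eta}\rangle_{1,Q}\leq K\langle v_j\rangle_{1,Q}\,\essinf_Q\,(F/v_j)^{1-\eta}\qquad\text{for all $j$ and all $Q\in\D$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $t:=1-\eta$. By (D2) with $\tau=1/t$, the sublinear operator
\[
Sg:=\sum_jv_j^t\,M^{v_j}(gv_j^{-t})
\]
has norm at most $(m+1)3^n/\eta=K/4$ on the unweighted space $L^{1/t}$. Define $F$ by
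\[
F^t:=\sum_{i=0}^\infty K^{-i}S^i(G^t).
\]
Then $F\geq G$ and $\|F\|_{L^1}\leq(4/3)^{1/t}\|G\|_{L^1}\leq2\|G\|_{L^1}$. Since $G\neq0$, (D1) shows that $S(G^t)>0$ everywhere, so $F$ is a weight up to a null set. Applying $S$ to the series gives $S(F^t)\leq KF^t$. Hence $M^{v_j}\big((F/v_j)^t\big)\leq K(F/v_j)^t$ for each $j$, which is \eqref{eq:a1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Put $v_j:=w_j^{-1/a_j}$, so that
\[
\prod_jv_j^{a_j}=1,\qquad[\pmb w]_{\pmb a}=\sup_Q\prod_j\langle v_j\rangle_{1,Q}^{a_j},\qquad W_j^{-1}=F^{b_j}(v_j/F)^{a_j}.
\]
As $[\pmb w]_{\pmb a}<\infty$, each $v_j$ is locally integrable. Take $F$ from Lemma~\ref{lem:rdf} with $\eta:=\min_ja_j/\sigma\leq\frac12$. We will show that
\begin{equation}\label{eq:cube}
\prod_j\langle W_j^{-1}\rangle_{\frac{1}{b_j},Q}\leq\prod_j\big(K\langle v_j\rangle_{1,Q}\big)^{\gamma a_j}\qquad\text{for all }Q\in\D.
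\end{equation}
By (D1), this proves the theorem with $C=6^{n\sigma}K^{\gamma\sigma}$.

Fix $Q\in\D$. The numbers $\lambda_j:=\essinf_QF/v_j$ are finite, and they are positive by \eqref{eq:a1}. We may assume that they all equal $1$. Indeed, put $\lambda:=\prod_j\lambda_j^{a_j/\sigma}$, and replace $F$ by $F/\lambda$ and $v_j$ by $\lambda_jv_j/\lambda$. This preserves $\prod_jv_j^{a_j}=1$, and it preserves \eqref{eq:a1} by homogeneity. It multiplies $W_j^{-1}$ by $\lambda_j^{a_j}\lambda^{-b_j}$, so neither side of \eqref{eq:cube} changes.

Now $v_j/F\leq1$ a.e.\ on $Q$, and \eqref{eq:a1} says that
\[
U_j:=F(v_j/F)^\eta\qquad\text{satisfies}\qquad\langle U_j\rangle_{1,Q}\leq K\langle v_j\rangle_{1,Q}.
\]
Since $\eta\leq a_j/\sigma$ and $\eta b_j\leq\eta\sigma\leq a_j$, almost everywhere on $Q$ we have
\begin{gather}
U_j\geq F(v_j/F)^{a_j/\sigma}\geq F\prod_k(v_k/F)^{a_k/\sigma}=\prod_kv_k^{a_k/\sigma}=1,\label{eq:lower}\\
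W_j^{-1}=F^{b_j}(v_j/F)^{a_j}\leq F^{b_j}(v_j/F)^{\eta b_j}=U_j^{b_j}.\label{eq:upper}
\end{gather}
Using first \eqref{eq:upper}, and then \eqref{eq:lower} together with $b_j\leq\gamma a_j$, we obtain
\[
\langle W_j^{-1}\rangle_{\frac{1}{b_j},Q}\leq\langle U_j\rangle_{1,Q}^{b_j}\leq\langle U_j\rangle_{1,Q}^{\gamma a_j}\leq\big(K\langle v_j\rangle_{1,Q}\big)^{\gamma a_j}.
\]
This is valid for $b_j=0$ as well. The product over $j$ is \eqref{eq:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrap}]
We may assume that $\vec p\neq\vec q$ and $h\neq0$. Testing \eqref{eq:hyp} with constant weights then shows that $\phi(1)>0$ and that no $f_j$ is zero, so we may also assume that $0<\|f_jw_j\|_{L^{p_j}}<\infty$. Note that $p<s\leq\infty$, and that \eqref{eq:hyp} persists when $h$ is replaced by $\min(|h|,N/w)\chi_{\{|x|\leq N\}}$. By monotone convergence we may therefore assume that $0<\|hw\|_{L^p}<\infty$. Set
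\[
u_j:=\frac{|f_j|w_j}{\|f_jw_j\|_{L^{p_j}}}\quad(j\leq m),\qquad u:=\frac{|h|w}{\|hw\|_{L^p}}.
\]

Let $G$ be the sum of the functions $u_j^{p_j}$ with $p_j<q_j$, together with $u^p$ if $q<p$. In the notation \eqref{eq:ab}, there is one summand for each index with $b_j>a_j$. As $\pmb a\neq\pmb b$ have the same sum, we have $1\leq\|G\|_{L^1}\leq m$. Theorem~\ref{thm:density}, applied with $w_{m+1}:=w^{-1}$, gives a weight $F\geq G$ with $\|F\|_{L^1}\leq2m$ such that
\[
W_j=w_jF^{\frac{1}{q_j}-\frac{1}{p_j}},\qquad W:=\prod_{j=1}^mW_j=wF^{\frac1q-\frac1p},\qquad[\vec W]_{\vec q,(\vec r,s)}\leq C[\vec w]_{\vec p,(\vec r,s)}^\gamma.
\]

For $j\leq m$ we have
\begin{equation}\label{eq:input}
\frac{\|f_jW_j\|_{L^{q_j}}}{\|f_jw_j\|_{L^{p_j}}}=\big\|u_jF^{\frac{1}{q_j}-\frac{1}{p_j}}\big\|_{L^{q_j}}\leq(2m)^{\frac{1}{q_j}}.
\end{equation}
For $p_j\geq q_j$ this follows from H\"older's inequality, and for $p_j<q_j$ it follows from $u_j\leq F^{1/p_j}$. Similarly,
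\begin{equation}\label{eq:output}
\frac{\|hW\|_{L^q}}{\|hw\|_{L^p}}=\big\|uF^{\frac1q-\frac1p}\big\|_{L^q}\geq(2m)^{-\max(\frac1p-\frac1q,0)}.
\end{equation}
For $q\geq p$ this is H\"older's inequality $1=\|u\|_{L^p}\leq\|uF^{\frac1q-\frac1p}\|_{L^q}\|F\|_{L^1}^{\frac1p-\frac1q}$. For $q<p$ it holds because $F\geq u^p$ gives $uF^{\frac1q-\frac1p}\geq u^{p/q}$.

Combining \eqref{eq:output}, the hypothesis \eqref{eq:hyp} for $\vec W$, and \eqref{eq:input}, we conclude that
\[
\|hw\|_{L^p}\leq(2m)^{\max(\frac1p,\frac1q)}\phi\big(C[\vec w]_{\vec p,(\vec r,s)}^\gamma\big)\prod_{j=1}^m\|f_jw_j\|_{L^{p_j}}.
\]
Since $\max(\frac1p,\frac1q)\leq\frac1r$, this proves \eqref{eq:concl}.
\end{proof}

\begin{remark}
It is observed in \cite{Ni19} that one may allow $p_j=r_j$ when $q_j=r_j$, and $p=s$ when $q=s$, reading $0/0$ as $1$ in $\gamma$. Our proof covers this too. Let $Z$ be the set of indices with $a_j=b_j=0$, so that $W_j=w_j$ for $j\in Z$. If $\vec p\neq\vec q$, then $p<\infty$ and at least two indices lie outside $Z$. Define $v_j$, $\eta$, and $F$ using only the indices outside $Z$.

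Given $Q\in\D$, first multiply the weights $w_j$ by constants with product $1$ so that $\langle w_j^{-1}\rangle_{\infty,Q}=1$ for $j\in Z$. These indices then contribute the factor $1$ to both weight constants on $Q$. Moreover, $\prod_{k\notin Z}v_k^{a_k}=\prod_{k\in Z}w_k\geq1$ a.e.\ on $Q$. The last equality in \eqref{eq:lower} thus becomes $\geq$, and the rest of the argument is unchanged.
\end{remark}

\section{An application of the extrapolation theorem}\label{sec:app}

Consider the multisublinear maximal operator
\[
M_{\vec r}(f_1,\ldots,f_m):=\sup_Q\prod_{j=1}^m\langle f_j\rangle_{r_j,Q}\,\chi_Q.
\]
Its sharp weighted bound is due to Buckley \cite{Bu93} for $m=1$, to Li, Moen, and Sun \cite{LMS14} for $\vec r=(1,\ldots,1)$, and to Nieraeth \cite{Ni19} in general. It is pointed out in \cite{Ni19} that the bound can be extrapolated from an $L^\infty$ estimate, but that this is circular for the proof given there. With the proof above the deduction is no longer circular.

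\begin{corollary}
If $p_j>r_j$ for all $j$ and $\vec w\in A_{\vec p,(\vec r,\infty)}$, then
\[
\|M_{\vec r}(f_1,\ldots,f_m)\|_{L^p(w^p)}\leq C_{n,\vec p,\vec r}\,[\vec w]_{\vec p,(\vec r,\infty)}^{\max_j\frac{1/r_j}{1/r_j-1/p_j}}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j^{p_j})}.
\]
\end{corollary}

\begin{proof}
Let $h$ be defined like $M_{\vec r}(f_1,\ldots,f_m)$, with the supremum restricted to $Q\in\D$. By (D1) we have $M_{\vec r}(f_1,\ldots,f_m)\leq6^{n/r}h$. For any weights $w_j$ and any $Q\in\D$, almost everywhere on $Q$,
\[
w\prod_{j=1}^m\langle f_j\rangle_{r_j,Q}\leq\langle w\rangle_{\infty,Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{r_j,Q}\|f_jw_j\|_{L^\infty}.
\]
Hence \eqref{eq:hyp} holds with $\vec q=(\infty,\ldots,\infty)$, $s=\infty$, and $\phi(t)=t$. This is the claim for $p=\infty$, and Theorem~\ref{thm:extrap} gives it for $p<\infty$.
\end{proof}

\end{document}
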